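\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\D{{\mathcal D}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\T{{\mathsf T}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ch}{\mathrm{ch}}

\begin{document}
\title{Automorphism groups of cubic fourfolds via lines and points}
\author{Claude}
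\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Ouchi's theorem that the
automorphism group of a cubic fourfold is the stabilizer of a stability
condition on its Kuznetsov component. Firstly, we obtain an automorphism
of the cubic from the action of an autoequivalence on projections of
lines. Secondly, we identify the autoequivalence with this automorphism
using projections of points. The argument uses no Torelli theorem, no
Hodge theory of hyperk\"ahler manifolds and no comonadic descent.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and results}
In this paper, we revisit the description of the automorphisms of a cubic
fourfold in terms of its K3 category. For K3 surfaces, Huybrechts
\cite{Huy16} related the symplectic autoequivalences fixing a stability
condition to the Conway group. For a cubic fourfold $X$, Kuznetsov
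\cite{Kuz10} showed that
\[\D_X:=\langle \OO_X,\OO_X(1),\OO_X(2)\rangle^\perp\subset D^b(X)\]
behaves like the derived category of a K3 surface. Bayer, Lahoz, Macr\`i
and Stellari \cite{BLMS} equipped $\D_X$ with a stability condition
$\sigma=\sigma_\alpha$ for each $0<\alpha<1/4$. Let $\Aut(\D_X,\sigma)$ be
the group of autoequivalences of Fourier--Mukai type which fix $\sigma$,
and let a subscript $\mathrm{s}$ indicate the symplectic subgroup. Ouchi
determined these groups.

\begin{thm}[Theorem 1.2 in \cite{Ouc}]\label{main}
For every cubic fourfold $X$ and every $0<\alpha<1/4$, the assignment
$f\mapsto f_*$ defines isomorphisms
\[\Aut(X)\iso\Aut(\D_X,\sigma),\qquad
\Aut_{\mathrm{s}}(X)\iso\Aut_{\mathrm{s}}(\D_X,\sigma).\]
\end{thm}

The proof in \cite{Ouc} applies the Torelli theorem for cubic fourfolds to
reduce to a cohomologically trivial autoequivalence. Its action on the
Fano variety $F$ of lines and on the universal family is then controlled
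by the Mukai and Abel--Jacobi isomorphisms, by the faithfulness of the
action of $\Aut(F)$ on $H^2(F,\ZZ)$, and by a theorem of Verbitsky on the
cohomology ring. Finally, Addington's splitting theorem \cite{Add} and
comonadic descent recover $\D_X$ from $D^b(F)$. Comonads also underlie the
recent derived Torelli theorem of Guo and Zhang \cite{GZ}.

We prove Theorem \ref{main} without these tools. As in \cite{Ouc}, we quote
the basic properties of $\D_X$ and the results of \cite{BLMS} and
\cite{LPZ} on $\sigma$ (Theorem \ref{stability}). The other inputs are
classical: the basic geometry of $F$, Bott's theorem, and Chow's theorem on
automorphisms of Grassmannians.

Let $\pi\colon D^b(X)\to\D_X$ be the left adjoint of the inclusion. For a
line $l\subset X$, put $G_l:=\pi(\OO_l(1))$. Let $A_2$ be the lattice
spanned by $\lambda_k:=[\pi(\OO_l(k))]$ for $k=1,2$. Theorem \ref{main}
follows quickly from the next statement, in which no stability condition
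appears.

\begin{thm}\label{lines}
Let $\Psi$ be an autoequivalence of $\D_X$ of Fourier--Mukai type which
acts trivially on $A_2$ and permutes the isomorphism classes of the
objects $G_l$. Then $\Psi\simeq f_*$ for a unique $f\in\Aut(X)$.
\end{thm}

The proof has two steps. Let $\Sigma\colon\D_X\to D^b(F)$ be the functor
given by the universal line, and let $\Sigma_L$ be its left adjoint.
\begin{itemize}
\item[(1)] The autoequivalence $\Psi$ changes $\Sigma_L$ by an automorphism
of $F$ and a line bundle. The first Chern classes of two objects show that
the line bundle is trivial and that the automorphism preserves the
Pl\"ucker polarization. So the automorphism comes from $X$, and we may
assume that $\Psi\circ\Sigma_L\simeq\Sigma_L$.
\item[(2)] A Koszul complex gives an exact triangle
$E[2]\to\Sigma_L\Sigma(E)\to E$. By the Yoneda lemma, $\Psi$ then fixes
every object without negative self-extensions. In particular, it fixes the
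projections of all points, and this forces $\Psi\simeq\mathrm{id}$.
\end{itemize}

Several ingredients come from earlier work. The passage from an equivalence
to a polarized isomorphism of Fano varieties appears in the appendix of
\cite{BLMS} and in \cite{LPZ}, where it is used to show that two cubics are
isomorphic. Proposition \ref{polarized} is due to Charles \cite{Cha}. The
idea of comparing $\Psi\circ\Sigma_L$ with $\Sigma_L$ is taken from
\cite{Ouc}. The triangle in (2) is a weak form of Addington's theorem
\cite{Add}, and our calculation is a variant of his; we need neither
functoriality nor a splitting. We prove both of these quoted statements in
full. The final passage from points to the identity functor follows Liu's
argument for cubic threefolds \cite{Liu} (see also Section 5.3 in
\cite{LPZ}). Our contribution is the Chern class computation in (1) and the
Yoneda argument in (2), which allow these ingredients to replace the Hodge
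theory and the descent.

In Section \ref{applications}, we deduce from Theorem \ref{main} the two
other descriptions of automorphism groups given in \cite{Ouc}. That section
is not used in the proof of Theorem \ref{main}.

\subsection{Notation}
Varieties are complex, points are closed, and functors between derived
categories are derived. Throughout, $X\subset\PP(V)=\PP^5$ is a smooth cubic
fourfold. Since $\mathrm{Pic}(X)$ is generated by $\OO_X(1)$, every
automorphism of $X$ is linear. The projections of a product are $p_1$ and
$p_2$, and $\OO(a,b):=\OO_X(a)\boxtimes\OO_X(b)$. We write
$\Ext^{<0}(E,E')=0$ if $\Ext^j(E,E')=0$ for all $j<0$. Statements of
\cite{Ouc} are numbered as in the arXiv version of September 2019.

\section{Kuznetsov components and stability conditions}
In this section, we state the facts about $\D_X$ and $\sigma$ that we quote,
and we prove a standard lemma on families.

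\subsection{Kuznetsov components}
The projection $\pi$ is the composition
$\mathbf{L}_{\OO_X}\mathbf{L}_{\OO_X(1)}\mathbf{L}_{\OO_X(2)}$ of left
mutations, where $\mathbf{L}_A(E)$ is the cone of $\RHom(A,E)\otimes A\to E$.
It is a Fourier--Mukai functor, and it annihilates exactly the objects of
$\langle\OO_X,\OO_X(1),\OO_X(2)\rangle$. By \cite{Kuz10} and \cite{Kuz19},
the Serre functor of $\D_X$ is $[2]$, and the degree shift functor
$\T(E):=\pi(E(1))$ is an autoequivalence of $\D_X$. For $E,A\in\D_X$, Serre
duality on $X$ and in $\D_X$ gives
$\Hom(E(3),A)\simeq\Hom(A,E[4])^\vee\simeq\Hom(E[2],A)$. Hence
\begin{equation}\label{serre}
\pi(E(3))\simeq E[2]\qquad\text{for }E\in\D_X.
\end{equation}

An autoequivalence $\Phi$ of $\D_X$ is of Fourier--Mukai type if
$\Phi\circ\pi\colon D^b(X)\to D^b(X)$ is a Fourier--Mukai functor. The
isomorphism classes of such autoequivalences form a group
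$\Aut^{\FM}(\D_X)$. It contains $\T$ and the functors $f_*$ for
$f\in\Aut(X)$. Each $f_*$ commutes with $\pi$ and $\T$.

The Mukai lattice $H^*(\D_X,\ZZ)\subset K_{\mathrm{top}}(X)$ of \cite{AT} is
the right orthogonal of the three line bundles, with the pairing $-\chi$. It
has a weight two Hodge structure, whose $(2,0)$-part is identified with
$H^{3,1}(X)$ by the Mukai vector. Each $\Phi\in\Aut^{\FM}(\D_X)$ induces a
Hodge isometry $\Phi^H$ with $\Phi^H[E]=[\Phi(E)]$ (Proposition 3.4 in
\cite{Huy17}). We call $\Phi$ symplectic if $\Phi^H$ is trivial on the
$(2,0)$-part, and we call $f\in\Aut(X)$ symplectic if it is trivial on
$H^{3,1}(X)$.

\subsection{Stability conditions on Kuznetsov components}\label{construction}
Fix $0<\alpha<1/4$. The projection from a line $l\subset X$ makes
$\mathrm{Bl}_lX$ a conic bundle over $\PP^3$. Its even Clifford algebra
$\mathcal{B}_0$ and a Clifford module attached to it give an embedding
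$\D_X\hookrightarrow D^b(\PP^3,\mathcal{B}_0)$. In \cite{BLMS}, a stability
condition $\sigma^l$ on $\D_X$ is obtained by tilting
$\mathrm{Coh}(\PP^3,\mathcal{B}_0)$ twice and restricting to $\D_X$. The two
slope functions and the central charge depend only on $\alpha$ and on Chern
characters on $\PP^3$.

\begin{thm}[Section 9 in \cite{BLMS}; Proposition 2.6 and Theorem 1.1 in
\cite{LPZ}]\label{stability}
The following hold.
\begin{itemize}
\item[(1)] The stability condition $\sigma:=\sigma^l$ is independent of $l$.
\item[(2)] Its central charge is $(\Omega,-)$, where $\mathrm{Re}\,\Omega$
and $\mathrm{Im}\,\Omega$ form a basis of $A_2\otimes\RR$.
\item[(3)] For each line $l\subset X$, there is an object $P_l\in\D_X$ with
an exact triangle
\[\OO_X(-1)[1]\to P_l\to I_l,\]
where $I_l$ is the ideal sheaf of $l$. The map $l\mapsto P_l$ is a bijection
from the set of lines onto the set of isomorphism classes of $\sigma$-stable
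objects with class $\lambda_1+\lambda_2$ and a certain fixed phase.
\end{itemize}
\end{thm}

The degree shift functor turns the objects $P_l$ into the objects $G_l$.

\begin{lem}\label{G}
We have $G_l\simeq\T(P_l)[1]$ and $\T^H(A_2)=A_2$. Moreover,
$\Ext^{<0}(G_l,G_l)=0$, and $\Hom(G_l,G_{l'})$ is $\CC$ for $l=l'$ and zero
otherwise.
\end{lem}
\begin{proof}
Since $\pi$ annihilates $\OO_X$ and $\OO_X(1)$, we have
$\T(P_l)\simeq\pi(I_l(1))\simeq G_l[-1]$. The assertions on morphisms follow,
because the $P_l$ are pairwise non-isomorphic stable objects of the same
phase. Computing the three mutations of $\OO_l(1)$, with
$\mathbf{R}\Gamma(I_l(1))=\CC^4$, and using the triangle for $P_l$, we find
\begin{equation}\label{classes}
\begin{aligned}
{}[G_l]&=[\OO_l(1)]-[\OO_X(1)]+4[\OO_X],\\
[P_l]&=[\OO_X]-[\OO_l]-[\OO_X(-1)].
\end{aligned}
\end{equation}
The first formula gives $\T^H\lambda_1=\lambda_2$, and we have just seen that
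$\T^H(\lambda_1+\lambda_2)=-\lambda_1$.
\end{proof}

\subsection{Families of simple objects}
The following lemma is the usual uniqueness of universal families. We will
apply it once to $F$ and once to $X$.

\begin{lem}\label{family}
Let $Y$ be a smooth projective variety and let
$\Phi_1,\Phi_2\colon D^b(Y)\to D^b(X)$ be Fourier--Mukai functors. Assume
that for every $y\in Y$ the object $E_y:=\Phi_1(\OO_y)$ satisfies
\[\Phi_2(\OO_y)\simeq E_y,\qquad \Hom(E_y,E_y)=\CC,\qquad
\Ext^{<0}(E_y,E_y)=0.\]
Then $\Phi_2\simeq\Phi_1(-\otimes M)$ for a line bundle $M$ on $Y$.
\end{lem}
\begin{proof}
Let $\mathcal{U}_1,\mathcal{U}_2$ be the kernels, and put
$C:=p_{1*}\mathbf{R}\mathcal{H}om(\mathcal{U}_1,\mathcal{U}_2)$. The derived
fiber of $C$ at $y$ is $\RHom(E_y,E_y)$. So a minimal free complex
representing $C$ near $y$ starts in degree zero, with a term of rank one. Its
first differential vanishes at every nearby point $y'$, because
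$\Hom(E_{y'},E_{y'})\neq0$. As $Y$ is reduced, this differential is zero.
Thus $M:=\mathcal{H}^0(C)$ is a line bundle, and $M\to C$ is bijective on
$H^0$ of every fiber. The adjoint morphism
$p_1^*M\otimes\mathcal{U}_1\to\mathcal{U}_2$ is nonzero, hence invertible, on
every $\{y\}\times X$. Therefore it is an isomorphism.
\end{proof}

\section{Fano varieties of lines}
In this section, we prove the facts about lines that we need.

Let $\cS$ be the tautological subbundle on $\Gr:=\Gr(2,V)$, so that
$\OO_{\Gr}(1)=\det\cS^\vee$. The Fano variety $F\subset\Gr$ is the zero
scheme of the section of $\Sym^3\cS^\vee$ given by the equation of $X$. It is
a smooth, connected and simply connected fourfold with trivial canonical
bundle \cite{BD}. In particular, $c_1\colon\mathrm{Pic}(F)\to H^2(F,\QQ)$ is
injective. Put $\xi:=c_1(\OO_F(1))$. The lines of $X$ through a given point
are cut out by three equations in $\PP^4$. So every point of $X$ lies on
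infinitely many lines.

\subsection{Polarized automorphisms of Fano varieties}
In this subsection, we recall Charles's argument. It rests on a vanishing
theorem of Altman and Kleiman \cite{AK}, which we check directly.

\begin{prop}[\cite{Cha}]\label{polarized}
Every $g\in\Aut(F)$ with $g^*\xi=\xi$ is induced by an automorphism of $X$.
\end{prop}
\begin{proof}
The Koszul resolution of the ideal sheaf of $F$ in $\Gr$ has the terms
\[\Sym^3\cS,\qquad (\Sym^4\cS)(-1)\oplus\OO(-3),\qquad
(\Sym^3\cS)(-3),\qquad \OO(-6).\]
By Bott's theorem \cite{Bot}, the bundle $(\Sym^m\cS)(a)$ has no cohomology
if $-5\leq a\leq-2$ or $-4\leq a-m\leq-1$. This applies to all the terms
after twisting by $\OO(1)$ or $\OO(2)$. So
$H^0(\Gr,\OO(k))\to H^0(F,\OO(k))$ is bijective for $k=1,2$.

By the case $k=1$, the automorphism $g$ extends to $\PP(\wedge^2V)$. By the
case $k=2$, the intersection of the quadrics containing $F$ is $\Gr$. So the
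extension preserves $\Gr$. By Chow's theorem \cite{Cho}, we have
$\Aut(\Gr)=\mathrm{PGL}(V)$, so $g$ is induced by some $f\in\mathrm{PGL}(V)$.
Since $X$ is the union of its lines, $f(X)=X$.
\end{proof}

\subsection{The functors associated to the universal line}
Let $p\colon\cL=\PP(\cS|_F)\to F$ be the universal line and let
$q\colon\cL\to X$ be the natural map. We define
\[\Sigma:=p_*q^*\colon\D_X\to D^b(F).\]
We have $\omega_{\cL}=p^*\OO_F(1)\otimes q^*\OO_X(-2)$. By Grothendieck
duality, the left adjoint of $\Sigma$ is the Fourier--Mukai functor
\[\Sigma_L(A)=\pi\bigl(q_*p^*(A(1))\otimes\OO_X(1)\bigr)[1].\]
In particular, $\Sigma_L(\OO_{[l]})\simeq G_l[1]$ for every point $[l]\in F$.

\begin{lem}\label{chern}
The rank and the first Chern class of $\Sigma(E)$ depend only on $\ch(E)$.
They are $(1,0)$ for $E=P_l$ and $(2,-\xi)$ for $E=G_l$.
\end{lem}
\begin{proof}
For $E\in D^b(X)$, we have
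$\ch(p_*q^*E)=p_*(q^*\ch(E)\cdot\mathrm{td}(T_p))$. Since $p$ has relative
dimension one, the rank and $c_1$ depend only on $\ch_{\leq2}(E)$. So they
vanish for $E=\OO_l(k)$. The functor $p_*q^*$ sends $\OO_X(-1)$, $\OO_X$ and
$\OO_X(1)$ to $0$, $\OO_F$ and $\cS^\vee|_F$ respectively. Now apply
\eqref{classes}.
\end{proof}

\begin{prop}[cf.\ \cite{Add}]\label{triangle}
For every $E\in\D_X$, there is an exact triangle
\[E[2]\to\Sigma_L\Sigma(E)\to E.\]
\end{prop}
\begin{proof}
Let $\beta\colon B\to X\times X$ be the blow-up of the diagonal $\Delta$,
with exceptional divisor $D$. The Pl\"ucker coordinates of $x\wedge y$
generate the ideal of $\Delta$. So the line through $x$ and $y$ defines a
morphism $\gamma\colon B\to\Gr$ with $\gamma^*\OO_{\Gr}(1)=\OO(1,1)(-D)$, and
$B$ is embedded in $\PP(\cS)\times_{\Gr}\PP(\cS)$. Hence $W:=\gamma^{-1}(F)$
is a closed subscheme of $\cL\times_F\cL$. The latter is integral, and $W$
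contains its open subset $\{x\neq y\}$. Therefore $W=\cL\times_F\cL$, and $W$
has codimension two in $B$.

The annihilators of the line subbundles $\OO(-1,0)$ and $\OO(0,-1)$ of
$\gamma^*\cS$ are the line subbundles $J_1=\OO(0,1)(-D)$ and
$J_2=\OO(1,0)(-D)$ of $\gamma^*\cS^\vee$. Consider the rank two subbundle
\[N:=J_1\cdot J_2\cdot\gamma^*\cS^\vee\subset\gamma^*\Sym^3\cS^\vee.\]
It contains $J_1^2J_2=\OO(1,2)(-3D)$, with quotient $\OO(2,1)(-2D)$. The
equation of $X$ vanishes at $x$ and $y$. So the section of
$\gamma^*\Sym^3\cS^\vee$ that it defines lies in $N$ away from $D$, and hence
everywhere. Its zero scheme is $W$. Twisting the Koszul complex by
$\OO(1,2)(-D)$, we obtain an exact sequence
\begin{equation}\label{koszul}
0\to\OO(-2,-1)(4D)\to N'\to\OO(1,2)(-D)\to\OO_W(1,2)(-D)\to0,
\end{equation}
where $N'$ is an extension of $\OO(0,0)(2D)$ by $\OO(-1,1)(D)$.

We apply the exact functor
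\[\Gamma_E\colon D^b(B)\to\D_X,\qquad
\Gamma_E(A):=\pi\bigl(p_{2*}(p_1^*E\otimes\beta_*A)\bigr)\]
to \eqref{koszul}. Since $\Delta$ has codimension four and
$\det T_X=\OO_X(3)$, we have
\begin{gather*}
\beta_*\OO(-D)=I_\Delta,\qquad \beta_*\OO(kD)=\OO\quad(0\leq k\leq3),\\
\beta_*\OO_D(4D)=\Delta_*\OO_X(3)[-3].
\end{gather*}
Recall also that $\mathbf{R}\Gamma(E(a))=0$ for $a=0,-1,-2$. The four terms
give the following.
\begin{itemize}
\item The functor $\Gamma_E$ annihilates $\OO(a,b)(kD)$ for $-2\leq a\leq0$
and $0\leq k\leq3$. In particular, $\Gamma_E(N')=0$.
\item It also annihilates $\OO(-2,-1)(3D)$. So
\[\Gamma_E(\OO(-2,-1)(4D))\simeq\Gamma_E(\OO_D(-2,-1)(4D))\simeq E[-3].\]
\item Since $\pi(\OO_X(2))=0$, the ideal sequence of $\Delta$ and
\eqref{serre} give
\[\Gamma_E(\OO(1,2)(-D))\simeq\pi(E(3))[-1]\simeq E[1].\]
\item Since $\OO(1,2)(-D)=\gamma^*\OO_{\Gr}(1)\otimes\OO(0,1)$, flat base
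change along $p$ gives
\[\Gamma_E(\OO_W(1,2)(-D))\simeq\Sigma_L\Sigma(E)[-1].\]
\end{itemize}
Hence \eqref{koszul} yields an exact triangle
$E[1]\to\Sigma_L\Sigma(E)[-1]\to E[-1]$.
\end{proof}

\section{Automorphism groups and stabilizers}
In this section, we prove Theorem \ref{lines} and then Theorem \ref{main}.

\subsection{The action on lines}
In this subsection, we construct the automorphism of $X$.

\begin{prop}\label{step1}
Let $\Psi$ be as in Theorem \ref{lines}. Then there is $f\in\Aut(X)$ with
$\Psi\circ\Sigma_L\simeq f_*\circ\Sigma_L$.
\end{prop}
\begin{proof}
Define a bijection $g$ of the points of $F$ by $\Psi(G_l)\simeq G_{g(l)}$. By
Lemma \ref{G}, its graph is
\[\{(l,l')\in F\times F\mid
\Hom(\Psi\Sigma_L(\OO_{[l]}),\Sigma_L(\OO_{[l']}))\neq0\}.\]
This set is closed by semicontinuity, since $\Psi\circ\Sigma_L$ and
$\Sigma_L$ are Fourier--Mukai functors. Give it the reduced structure. Its
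two projections to the smooth variety $F$ are bijective, so they are
isomorphisms by Zariski's main theorem. Thus $g\in\Aut(F)$.

By Lemma \ref{G} and Lemma \ref{family}, there is a line bundle $M$ on $F$
such that
\[\Psi\circ\Sigma_L\simeq\Sigma_L\circ g_*\circ(-\otimes M).\]
Taking right adjoints, we get
$\Sigma(\Psi^{-1}E)\simeq M^{-1}\otimes g^*\Sigma(E)$ for $E\in\D_X$. The
classes of $P_l$ and $G_l$ lie in $A_2$, so $\Psi^{-1}$ preserves their Chern
characters. We compare first Chern classes by Lemma \ref{chern}. For $E=P_l$
and $E=G_l$ respectively, we obtain
\[0=-c_1(M),\qquad -\xi=-g^*\xi-2c_1(M).\]
So $M$ is trivial and $g^*\xi=\xi$. By Proposition \ref{polarized}, $g$ is
induced by some $f\in\Aut(X)$. The pair $(f,g)$ acts on the universal line,
so $\Sigma_L\circ g_*\simeq f_*\circ\Sigma_L$.
\end{proof}

\subsection{The action on points}
In this subsection, we show that $\Psi$ is determined by
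$\Psi\circ\Sigma_L$.

\begin{lem}\label{yoneda}
Let $\Psi$ be an autoequivalence of $\D_X$ with
$\Psi\circ\Sigma_L\simeq\Sigma_L$. If $E\in\D_X$ satisfies
$\Ext^{<0}(E,E)=0$, then $\Psi(E)\simeq E$.
\end{lem}
\begin{proof}
Put $Q:=\Sigma_L\Sigma(E)$. For $A\in\D_X$, Proposition \ref{triangle} gives
exact sequences
\[\Ext^{j-3}(E,A)\to\Ext^j(E,A)\to\Ext^j(Q,A)\to\Ext^{j-2}(E,A).\]
The middle map is bijective whenever $\Ext^k(E,A)=0$ for all $k<j$. Hence
$\Ext^*(E,A)$ and $\Ext^*(Q,A)$ begin in the same degree, and they agree in
that degree. It follows that $E$ belongs to the full subcategory
\[\mathcal{C}:=\{A\in\D_X\mid\Ext^{<0}(Q,A)=0\},\]
and that $\Hom(E,-)\simeq\Hom(Q,-)$ on $\mathcal{C}$.

Since $\Psi(Q)\simeq Q$, there is also an exact triangle
$\Psi(E)[2]\to Q\to\Psi(E)$. The same reasoning shows that $\Psi(E)$ belongs
to $\mathcal{C}$ and corepresents the same functor on $\mathcal{C}$. The
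Yoneda lemma gives $\Psi(E)\simeq E$.
\end{proof}

\begin{prop}\label{step2}
If $\Psi\in\Aut^{\FM}(\D_X)$ satisfies $\Psi\circ\Sigma_L\simeq\Sigma_L$,
then $\Psi\simeq\mathrm{id}_{\D_X}$.
\end{prop}
\begin{proof}
Take a point $x\in X$. If a complex $A$ has cohomology in degrees $\geq-m$,
then the cone of $A\to\mathbf{L}_{\OO_X(k)}(A)$ is a sum of objects
$\OO_X(k)[s]$ with $s\leq m+1$. Applying this three times, we see that the
cone of $\OO_x\to\pi(\OO_x)$ is an iterated extension of objects
$\OO_X(k)[s]$ with $s\leq3$. The group $\Ext^j(\OO_x,\OO_X(k)[s])$ vanishes
unless $j=4-s$. Therefore
\[\Ext^j(\pi(\OO_x),\pi(\OO_x))\simeq\Ext^j(\OO_x,\pi(\OO_x))
\simeq\Ext^j(\OO_x,\OO_x)\qquad\text{for }j\leq0.\]
This group is $\CC$ for $j=0$ and zero for $j<0$.

By Lemma \ref{yoneda}, we have $\Psi(\pi(\OO_x))\simeq\pi(\OO_x)$ for all
$x$. By Lemma \ref{family}, there is an integer $n$ with
$\Psi\circ\pi\simeq\pi(-\otimes\OO_X(n))$. The left hand side annihilates
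$\OO_X$ and $\OO_X(2)$. So $\OO_X(n)$ and $\OO_X(n+2)$ lie in
$\langle\OO_X,\OO_X(1),\OO_X(2)\rangle$. By the Vandermonde determinant, four
distinct line bundles on $X$ have linearly independent Chern characters.
Hence $n$ and $n+2$ both lie in $\{0,1,2\}$, that is, $n=0$. Restricting
$\Psi\circ\pi\simeq\pi$ to $\D_X$ finishes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{lines}]
Take $f$ as in Proposition \ref{step1}. Proposition \ref{step2}, applied to
$f_*^{-1}\circ\Psi$, gives $\Psi\simeq f_*$. Since $f_*G_l\simeq G_{f(l)}$,
the functor $f_*$ determines the action of $f$ on lines. Every point of $X$
is the intersection of two lines, so $f$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Aut(X)$. We lift it to a linear automorphism of $V$ preserving the
equation of $X$. This lift identifies the conic bundle of a line $l$ with
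that of $f(l)$. So it identifies their Clifford algebras, their Clifford
modules and the two embeddings of $\D_X$. The induced isomorphism of the
bases $\PP^3$ preserves Chern characters, and hence the tilts and the central
charge of Subsection \ref{construction}. Thus $f_*\sigma^l=\sigma^{f(l)}$,
and $f_*\sigma=\sigma$ by Theorem \ref{stability} (1).

Conversely, let $\Phi\in\Aut(\D_X,\sigma)$. The isometry $\Phi^H$ fixes
$\Omega$, so it is trivial on $A_2$ by Theorem \ref{stability} (2). As $\Phi$
preserves stability and phases, it permutes the objects $P_l$ by Theorem
\ref{stability} (3). By Lemma \ref{G}, the autoequivalence
$\T\circ\Phi\circ\T^{-1}$ satisfies the assumptions of Theorem \ref{lines}.
Since $\T$ commutes with automorphisms of $X$, we obtain $\Phi\simeq f_*$ for
a unique $f\in\Aut(X)$. This proves the first isomorphism.

The identification of $H^{3,1}(X)$ with the $(2,0)$-part of the Mukai lattice
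is $\Aut(X)$-equivariant. So $f$ is symplectic if and only if $f_*$ is, and
the second isomorphism follows.
\end{proof}

\section{Hodge isometries and associated K3 surfaces}\label{applications}
In this section, we recover two further results of \cite{Ouc} from Theorem
\ref{main}. Their statements involve Hodge structures and K3 surfaces, so
further quoted results are needed here.

\subsection{Hodge isometries}
By the Torelli theorem (\cite{Voi}; see also Chapter 6 in \cite{Huy23}),
$\Aut(X)$ maps bijectively onto the group of Hodge isometries of $H^4(X,\ZZ)$
fixing the square $H^2$ of the hyperplane class. By Proposition 2.3 in
\cite{AT}, the Mukai vector identifies $A_2^\perp$ with
$H^4_{\mathrm{prim}}(X,\ZZ)$, up to the sign of the pairing.

\begin{cor}[Theorem 6.1 in \cite{Ouc}]
The map $\Phi\mapsto\Phi^H$ identifies $\Aut(\D_X,\sigma)$ with the group of
Hodge isometries of $H^*(\D_X,\ZZ)$ acting trivially on $A_2$.
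\end{cor}
\begin{proof}
An isometry of a primitive nondegenerate sublattice of a unimodular lattice
extends by the identity on the orthogonal complement exactly when it acts
trivially on the discriminant group \cite{Nik}. We apply this to $A_2^\perp$
and to $H^4_{\mathrm{prim}}(X,\ZZ)$. It identifies the group in the statement
with the group of Hodge isometries of $H^4(X,\ZZ)$ fixing $H^2$, compatibly
with the maps from $\Aut(X)$. We conclude by the Torelli theorem and Theorem
\ref{main}.
\end{proof}

\subsection{Associated K3 surfaces}
Let $K\subset H^{2,2}(X,\ZZ)$ be a primitive sublattice of rank two and
discriminant $d$ containing $H^2$. Assume Hassett's conditions: $d>6$,
$d\equiv0,2\pmod 6$, and neither $4$, nor $9$, nor an odd prime congruent to
$2$ modulo $3$ divides $d$. Let $L_K\supset A_2$ be the primitive rank three
sublattice of $H^*(\D_X,\ZZ)$ whose orthogonal complement corresponds to
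$K^\perp$. The group $\Aut(X,K)$ consists of the automorphisms acting
trivially on $K$, or equivalently on $L_K$. For a polarized K3 surface
$(S,h)$, put $L_h:=H^0(S,\ZZ)\oplus\ZZ h\oplus H^4(S,\ZZ)$.

Let $\Lambda$ be the algebraic part of $H^*(\D_X,\ZZ)$; it has two positive
directions. Consider the vectors of $\Lambda\otimes\CC$ whose real and
imaginary parts span a positive definite plane, and let $\mathcal{P}^+$ be
the connected component containing $\Omega$. Let $\mathcal{P}^+_0$ be the
complement in $\mathcal{P}^+$ of the locally finite union of the hyperplanes
$\delta^\perp$, where $\delta\in\Lambda$ and $\delta^2=-2$. We quote four
facts, all of which are also used in \cite{Ouc}.
\begin{itemize}
\item[(a)] (\cite{Has} and Theorem 1.14.4 in \cite{Nik}.) The lattice $L_K$
has a basis $e,\eta,v$ with $e^2=v^2=(e,\eta)=(v,\eta)=0$, $(e,v)=-1$ and
$\eta^2=d$.
\item[(b)] (Theorem 29.1 in \cite{BLMNPS}.) The central charge defines a
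covering map from the component $\Stab^*(\D_X)$ containing $\sigma$ to
$\mathcal{P}^+_0$.
\item[(c)] (Theorem 29.2 and Section 33 in \cite{BLMNPS}.) Let
$\tau\in\Stab^*(\D_X)$, and assume that all $\tau$-semistable objects of
class $v$ are stable. Then their moduli space is a K3 surface $S$, and a
universal family exists and induces an equivalence $D^b(S)\iso\D_X$.
\item[(d)] (Section 10 in \cite{Bri}.) Let $h\in\mathrm{NS}(S)$ with $h^2>2$.
Suppose that a stability condition on $D^b(S)$ has central charge
$(\exp(ih),-)$ and that all skyscraper sheaves are stable of phase one. Then
$h$ is ample, and this is the stability condition $\sigma_{0,h}$ obtained by
tilting $\mathrm{Coh}(S)$ at $h$-slope zero. It lies in the distinguished
component $\Stab^*(S)$.
\end{itemize}

\begin{cor}[Theorem 1.4 in \cite{Ouc}]
There are a polarized K3 surface $(S,h)$ of degree $d$ and a Fourier--Mukai
equivalence $\Theta\colon D^b(S)\iso\D_X$ such that $\Theta^H(L_h)=L_K$,
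$\Theta^H(L_h^\perp)=L_K^\perp$ and
$\sigma_X:=\Theta^{-1}\sigma\in\Stab^*(S)$. The map
$f\mapsto\Theta^{-1}\circ f_*\circ\Theta$ defines isomorphisms
\[\Aut(X)\iso\Aut(D^b(S),\sigma_X),\qquad \Aut(X,K)\iso\Aut(S,h),\]
and they identify the symplectic subgroups.
\end{cor}
\begin{proof}
We follow Section 7 in \cite{Ouc}, with two shortcuts. Integrality of the
central charge replaces a large volume estimate, and Theorem \ref{main}
replaces the Torelli theorems.

Put $\Omega':=e+i\eta-\frac d2v$. A class $\delta\in\Lambda$ orthogonal to
$\Omega'$ has the form $r(e+\frac d2v)+c$ with $r\in\ZZ$ and
$c\in\Lambda\cap L_K^\perp$. Then $\delta^2=c^2-dr^2$ and $c^2\leq0$. So
$\delta^2=-2$ would force $r=0$ and $\delta\in A_2^\perp$, contradicting
$\Omega\in\mathcal{P}_0^+$. The vectors of $L_K\otimes\CC$ spanning a
positive plane form two conjugate components. Changing the sign of $\eta$ if
necessary, we may assume that $\Omega$ and $\Omega'$ lie in the same one.
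Removing a locally finite union of complex hyperplanes does not disconnect
it. So there is a path from $\Omega$ to $\Omega'$ in
$\mathcal{P}_0^+\cap(L_K\otimes\CC)$.

By (b), this path lifts to a path from $\sigma$ to some $\tau$. By uniqueness
of lifts, an autoequivalence acting trivially on $L_K$ fixes $\sigma$ if and
only if it fixes $\tau$. Thus Theorem \ref{main} gives
\begin{equation}\label{labeled}
\Aut(X,K)\iso\{\Phi\in\Aut^{\FM}(\D_X)\mid
\Phi^H|_{L_K}=\mathrm{id},\ \Phi\tau=\tau\}.
\end{equation}

Since $d$ is even, the central charge of $\tau$ takes values in $\ZZ[i]$, and
its value on $v$ is $-1$. So every $\tau$-semistable object of class $v$ is
stable. By (c), there is an equivalence $\Theta\colon D^b(S)\iso\D_X$ which
identifies the skyscraper sheaves with the $\tau$-stable objects of class $v$
and phase one. The class $(\Theta^H)^{-1}(e)$ is isotropic of rank one. After
composing $\Theta$ with a line bundle twist, we may assume that it is
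$(1,0,0)$. Then $(\Theta^H)^{-1}(\eta)=(0,h,0)$ with $h$ primitive and
$h^2=d$. So the Hodge isometry $\Theta^H$ maps $L_h$ onto $L_K$ and
$L_h^\perp$ onto $L_K^\perp$. By (d), $h$ is ample and
$\Theta^{-1}\tau=\sigma_{0,h}$. Hence $\sigma_X\in\Stab^*(S)$.

Every autoequivalence of $D^b(S)$ is a Fourier--Mukai functor by Orlov's
theorem (Theorem 5.14 in \cite{Huy06}). So the first isomorphism is Theorem
\ref{main}. If $\Phi$ lies in the right hand side of \eqref{labeled}, then
$\Theta^{-1}\Phi\Theta$ permutes the skyscraper sheaves. Therefore it is
$g_*(-\otimes M)$ for some $g\in\Aut(S)$ and $M\in\mathrm{Pic}(S)$ (Corollary
5.23 in \cite{Huy06}). Since it is trivial on $L_h$, we have $M\simeq\OO_S$
and $g^*h=h$. Conversely, every $g\in\Aut(S,h)$ is trivial on $L_h$ and fixes
$\sigma_{0,h}$. This proves the second isomorphism. The symplectic subgroups
correspond because $\Theta^H$ is a Hodge isometry.
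\end{proof}

\end{document}
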